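\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Bier}{Bier}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bb}{\mathbf b}
\newcommand{\rH}{\widetilde H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\RP}{\mathbb{RP}^2_6}

\begin{document}

\title{Monomial ideals having one power with finite length cohomologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a monomial ideal which is generically a complete intersection. We show that $I$ is a generalized complete intersection if a single power $I^\ell$, $\ell\geq3$, has FLC, and that $I$ is Gorenstein on the punctured spectrum if $I^2$ has FLC. If $I^2$ is Cohen-Macaulay over a fixed field, then $I$ is Gorenstein. We also construct simplicial spheres of arbitrarily large dimension whose Stanley-Reisner ideals have squares that miss being Cohen-Macaulay by one local cohomology module of length one. These results settle five questions of Rinaldo, Terai and Yoshida.
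\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$, and let $S=K[X_1,\ldots,X_n]$ and $\mm=(X_1,\ldots,X_n)$. For a graded ideal $I$, the ring $S/I$ has FLC if $H^i_\mm(S/I)$ has finite length for $i<\dim S/I$. Goto and Takayama \cite{GT} proved that infinitely many powers of a Stanley-Reisner ideal $I_\Delta$ have FLC if and only if $K[\Delta]=S/I_\Delta$ is a \emph{generalized complete intersection}, that is, equidimensional and a complete intersection on the punctured spectrum. The complexes in question were determined by Terai and Yoshida \cite{TY}. Terai and Trung \cite{TT} then showed that one exponent $\ell\geq3$ suffices, and H\`a and Minh \cite{HM} recently characterized the Cohen-Macaulay modules $I_\Delta^r/I_\Delta^q$ for $q\geq3$. These theorems do not cover ideals that are not square-free, nor the exponent two.

Cohen-Macaulay squares are understood when $\dim\Delta\leq2$ \cite{MT1,TrTu} and for edge ideals \cite{HT}, and there is a homological criterion for the symbolic square $I_\Delta^{(2)}$ \cite{MT2}. Rinaldo, Terai and Yoshida \cite{RTY} proved that if $S/I_\Delta^2$ is Cohen-Macaulay over \emph{every} field, then
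\begin{enumerate}
\item[(R1)] $K[\Delta]$ is Gorenstein,
\item[(R2)] every link of positive dimension has diameter at most two, and
\item[(R3)] $I_\Delta^2=I_\Delta^{(2)}$.
\end{enumerate}
They asked whether one field suffices for (R1) \cite[Question 2.8]{RTY}; their proof works in characteristic two. This is the square-free case of a question on conormal modules going back to Vasconcelos. Mantero and Xie \cite{MX} answered the latter negatively in general, and positively for monomial ideals under an additional hypothesis. In the introduction of \cite{RTY} it is also asked whether all three conditions, or (R1) and (R3), or (R2) and (R3), make $S/I_\Delta^2$ Cohen-Macaulay, and whether (R1) and (R2) make $S/I_\Delta^{(2)}$ Cohen-Macaulay.

In this paper we treat every exponent $\ell\geq2$ and every monomial ideal $I$ which is generically a complete intersection. We show that $S/I^\ell$ has FLC for one $\ell\geq3$ if and only if $S/I$ is a generalized complete intersection (Theorem~\ref{main1}). For $\ell=2$ we characterize Serre's condition $(S_2)$ combinatorially (Theorem~\ref{S2}). We deduce, over any fixed field, that $S/I$ is Gorenstein if $S/I^2$ is Cohen-Macaulay, and is Gorenstein on the punctured spectrum if $S/I^2$ has FLC (Theorem~\ref{main2}). Thus the first question has a positive answer. The converse questions have positive answers when the minimal nonfaces contain no special triangle (Theorem~\ref{main3}). In general all four have negative answers, even for spheres, and no Serre condition $(S_r)$ with $r$ fixed forces the square to be Cohen-Macaulay (Theorem~\ref{main4}). We do not obtain a criterion for FLC of $S/I_\Delta^2$ that is independent of $K$ and valid for all $\Delta$; see Remark~\ref{open}.

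A simplicial complex $\Delta$ on $[n]=\{1,\ldots,n\}$ need not contain every singleton; its \emph{vertices} are the $i$ with $\{i\}\in\Delta$. We write $\cF_\Delta$ for the set of minimal nonfaces, $d=\dim\Delta+1$, and $F+i$, $F-i$ for $F\cup\{i\}$, $F\setminus\{i\}$. The link $\lk G$ of a face $G$ is a complex on $[n]\setminus G$, and $\Delta=\lk\emptyset$ counts as a link. Deleting the vertices that lie in all facets gives $\core\Delta$. A \emph{ridge} is a face with $d-1$ elements, and two facets are \emph{adjacent} if they share a ridge. We call $\Delta$ \emph{closed} if it is pure and every ridge lies in exactly two facets. Links of a closed complex are closed, and a closed complex is never a cone. Homology has coefficients in $K$. For other terminology see \cite[Chapter 5]{BH}.

\section{Powers of generically complete intersection monomial ideals}

Let $L\subset S$ be a monomial ideal. For $G\subset[n]$ let $L_G\subset S_G=K[X_i\mid i\notin G]$ be obtained by setting $X_i=1$ for $i\in G$. Inverting these variables turns $S/L$ into a Laurent polynomial ring over $S_G/L_G$. Hence $(S_2)$ passes to $S_G/L_G$, and $S/L$ has FLC if and only if it is equidimensional and every $S_{\{i\}}/L_{\{i\}}$ is Cohen-Macaulay or zero. The operation commutes with powers and intersections, and $(I_\Delta)_G=I_{\lk G}$ for $G\in\Delta$.

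For $\bb\in\mathbb N^n$ put $\Delta_\bb(L)=\{F\mid X^\bb\notin LS[X_i^{-1}\mid i\in F]\}$. Takayama's formula \cite{T} says that for $\bb\in\mathbb Z^n$ and $G=\{i\mid b_i<0\}$,
\begin{equation}\label{tak}
H^i_\mm(S/L)_\bb\cong\rH^{i-|G|-1}(\Delta_{\bb'}(L_G)),
\end{equation}
where $\bb'$ is the restriction of $\bb$ to $[n]\setminus G$.

Throughout, $I$ is a proper monomial ideal with $\sqrt I=I_\Delta$ which is generically a complete intersection. This means that its primary component belonging to a facet $F$ of $\Delta$ has the form
\[
Q_F=(X_i^{a_i(F)}\mid i\notin F).
\]
We begin with dimension one.

\begin{lemma}\label{dimone}
Let $1\leq r\leq n$, let $Q_j=(X_i^{a_{ij}}\mid i\neq j)$ for $j\in[r]$, where $a_{ij}\geq1$, and let $J=\bigcap_jQ_j$. Assume that $J^\ell=\bigcap_jQ_j^\ell$ for some $\ell\geq2$. Then $r\leq2$, and if $r=2$, then $a_{i1}=a_{i2}$ for all $i\geq3$.
\end{lemma}

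\begin{proof}
Suppose that $r\geq3$. We use indices from $[r]$ and put $a_{jj}=\infty$. For $i\neq k$ let $u_{ik}=X_i^{a_{ik}}X_k^{t_{ik}}$, where $t_{ik}$ is the least exponent for which this monomial lies in $J$. Since $u_{ik}\in Q_i$, we have $t_{ik}\geq a_{ki}\geq1$.

For distinct $h,i,k$ consider $w=u_{ik}^{\ell-1}u_{hk}/X_k$. Suppose a product of $\ell$ monomials of $J$ divides $w$. Each factor lies in $Q_k$, so it is divisible by $X_i^{a_{ik}}$ or $X_h^{a_{hk}}$. Comparing exponents, $\ell-1$ factors have the form $X_i^{a_{ik}}X_k^t$ and one has the form $X_h^{a_{hk}}X_k^t$. Their product is then divisible by $X_kw$, which is absurd. So $w\notin J^\ell$, and $w\notin Q_j^\ell$ for some $j$. For this $j$, neither $u_{ik}/X_k$ nor $u_{hk}/X_k$ lies in $Q_j$. Therefore
\begin{equation}\label{ineq}
a_{ij}>a_{ik},\qquad a_{hj}>a_{hk},\qquad a_{kj}\geq t_{hk}\geq a_{kh}.
\end{equation}
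Now fix $i$ and choose $k\neq i$ with $a_{ik}$ maximal. The first inequality forces $j=i$. Thus $a_{hi}>a_{hk}$ and $a_{ki}\geq a_{kh}$ for all $h\neq i,k$. The latter inequalities allow us to exchange the roles of $i$ and $k$. This gives $a_{hk}>a_{hi}$, a contradiction.

Next let $r=2$, and suppose by symmetry that $b=a_{i1}<e=a_{i2}$ for some $i\geq3$. Put $x=X_1^{a_{12}}$, $y=X_2^{a_{21}}$ and $z=X_i$. The minimal generators of $J$ involving only $X_1,X_2,X_i$ are $xy$, $xz^b$ and $z^e$. The monomial $x^{\ell-1}y^{\ell-2}z^{\max(e,2b)}$ lies in $Q_1^\ell\cap Q_2^\ell$. A product of $\ell$ generators dividing it would contain a factor $z^e$ and a second factor divisible by $z^b$. This is impossible because $e+b>\max(e,2b)$.
\end{proof}

The next lemma is close to the argument of \cite[Chapter II, Theorem 5.1]{St}.

\begin{lemma}\label{core}
Assume that
\begin{enumerate}
\item[$(a)$] every link of positive dimension in $\Delta$ is connected,
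\item[$(b)$] every ridge lies in at most two facets, and
\item[$(c)$] no link is a path with more than three vertices.
\end{enumerate}
Then $\core\Delta$ is closed.
\end{lemma}

\begin{proof}
It is well known that $(a)$ makes $\Delta$ pure and strongly connected, so any two facets are joined by a chain of adjacent facets. Let $F$ be a facet and $u\in F$, and suppose that $F-u$ lies in no other facet. We must show that $u$ lies in all facets. If $F'=F-w+w'$ is adjacent to $F$, then $w\neq u$. The link of $F-u-w$ is a path starting with $w,u,w'$, and by $(c)$ it ends at $w'$. So $u\in F'$, and $F'-u$ lies in no other facet. Strong connectedness finishes the proof.
\end{proof}

\begin{proposition}\label{reduction}
Assume that $S/I^\ell$ satisfies $(S_2)$ for some $\ell\geq2$. Then $\Delta$ satisfies the conditions of Lemma~\ref{core}. Moreover $I=\varphi(I_\Delta)S$ for a homomorphism $\varphi\colon S\to S$ of the form $\varphi(X_i)=X_i^{a_i}$, $a_i\geq1$.
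\end{proposition}

\begin{proof}
Put $J=\bigcap_FQ_F$. Since $I^\ell$ has no embedded primes,
\[
I^\ell\subset J^\ell\subset\bigcap_FQ_F^\ell=I^\ell .
\]
In particular $\Delta_\bb(I^\ell)$ is generated by the facets $F$ with $X^\bb\notin Q_F^\ell$. If $\dim\Delta\geq1$, then $H^1_\mm(S/I^\ell)=0$, so $\Delta=\Delta_{\mathbf0}(I^\ell)$ is connected by \eqref{tak}. The same holds for links, which gives $(a)$. Lemma~\ref{dimone}, applied to $J_\rho$ for each ridge $\rho$, gives $(b)$ and also
\begin{equation}\label{adj}
a_i(F)=a_i(F')\quad\text{if $F,F'$ are adjacent facets not containing $i$.}
\end{equation}

For $(c)$ we may assume that $\Delta$ itself is a path with at least four vertices and with ends $p,q$. By \eqref{adj}, $a_p(F)=\alpha$ and $a_q(F)=\beta$ do not depend on $F$, whenever defined. For $X^\bb=X_p^\alpha X_q^{(\ell-1)\beta}$, the complex $\Delta_\bb(I^\ell)$ consists of the two end edges. It is disconnected, contrary to $H^1_\mm(S/I^\ell)=0$.

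Now let $i\in[n]$ be outside some facet. If a facet $F$ contains $i$, then by Lemma~\ref{core} there is a second facet $F^*$ containing $F-i$, and we define $a_i(F)=a_i(F^*)$. We claim that $a_i(F)=a_i(F')$ for all adjacent $F,F'$. By \eqref{adj} and the definition, it remains to treat $F=\tau+i+w$ and $F'=\tau+i+w'$. In $\lk\tau$ both $i$ and $w$ have degree two, so $\lk\tau$ is a cycle by $(c)$. Deleting $i$ from this cycle gives a chain of adjacent facets from $F^*$ to $(F')^*$ avoiding $i$, and \eqref{adj} proves the claim. Hence $a_i(F)=a_i$ is independent of $F$. Putting $a_i=1$ for the remaining $i$, we get $J=\varphi(I_\Delta)S$.

Finally let $M\in\cF_\Delta$ and $u=\prod_{i\in M}X_i^{a_i}$. Then $u^\ell\in J^\ell=I^\ell$ is divisible by a product of $\ell$ monomials of $I$. Each of them lies in $J$ and has support in $M$, so it is divisible by $u$, and therefore equals $u$. Thus $I=J$.
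\end{proof}

If $I=\varphi(I_\Delta)S$, then $S/I^\ell$ is finite and free over $S/I_\Delta^\ell$, with complete intersection fibers. So one of these two rings is $(S_2)$, Cohen-Macaulay or Gorenstein if and only if the other is. We use this without further comment.

\begin{theorem}\label{main1}
Let $I$ be a monomial ideal which is generically a complete intersection. If $S/I^\ell$ satisfies $(S_2)$ for some $\ell\geq3$, then $I$ is a complete intersection. Moreover, the following are equivalent.
\begin{enumerate}
\item $S/I$ is a generalized complete intersection.
\item $S/I^\ell$ has FLC for all $\ell\geq1$.
\item $S/I^\ell$ has FLC for some $\ell\geq3$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{reduction}, the first assertion reduces to $I=I_\Delta$. If $\dim\Delta\leq0$, there are at most two vertices and the assertion is clear. If $\dim\Delta\geq1$, it is the theorem of Terai and Trung \cite[Theorem 4.3]{TT}; variables belonging to $I_\Delta$ are removed by \cite[Lemma 4.1]{TT}. Applying the first assertion to the proper ideals among the $I_{\{i\}}$ gives $(3)\Rightarrow(1)$. Powers of a complete intersection ideal are Cohen-Macaulay, so $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial.
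\end{proof}

The hypothesis on $I$ cannot be dropped, as $I=(X_1,X_2)^2$ shows for $n\geq3$. The exponent three cannot be lowered, since the ideal of the pentagon has a Cohen-Macaulay square \cite{MT1} and so has the ideal of the cone over it.

\section{Combinatorial characterizations for the square}

\subsection{Serre's condition}
We use the following Helly type condition.

\begin{definition}
A complex $\Delta$ satisfies $(H)$ if, for every face $G$ and every $Z\subset[n]\setminus G$, the nonfaces of $\lk G$ contained in $Z$ either include two disjoint sets or have a common element, provided there are any.
\end{definition}

It is enough to test the sets $M\setminus G$ with $M\in\cF_\Delta$ and $M\subset G\cup Z$. So $(H)$ passes to links and is unaffected by taking cones. In the language of \cite{ACL}, it says that $\cF_\Delta$ has no intersecting minor. The next lemma restates the criterion of \cite[Section 4]{RTY}.

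\begin{lemma}\label{helly}
$I_\Delta^2=I_\Delta^{(2)}$ if and only if $\Delta$ satisfies $(H)$.
\end{lemma}

\begin{proof}
For a monomial $X^\bb$ put $G=\{i\mid b_i\geq2\}$ and $Z=\{i\mid b_i=1\}$. If $G\notin\Delta$, then $X^\bb$ lies in both ideals. Let $G\in\Delta$. Then $X^\bb\in I_\Delta^2$ if and only if $Z$ contains two disjoint nonfaces of $\lk G$. On the other hand, $X^\bb\notin I_\Delta^{(2)}$ if and only if $Z$ or some $Z-z$ belongs to $\lk G$.
\end{proof}

\begin{lemma}\label{neighbors}
Let $\Delta$ be closed and satisfy $(H)$.
\begin{enumerate}
\item For each vertex $a$, the other vertices not adjacent to $a$ form a face.
\item For distinct nonadjacent vertices $a,b$ there is a ridge $\rho$ such that $\rho+a$ and $\rho+b$ are facets.
\end{enumerate}
Hence every link of positive dimension has diameter at most two, and every one-dimensional link is a cycle of length at most five.
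\end{lemma}

\begin{proof}
(1) Otherwise these vertices contain some $M\in\cF_\Delta$, and $|M|\geq2$. The minimal nonfaces in $M+a$ are $M$ and the pairs $\{a,w\}$, $w\in M$. They violate $(H)$.

(2) Choose $\rho$ maximal with $\rho+a,\rho+b\in\Delta$. In $\lk\rho$ the vertices $a,b$ have no common neighbor. By (1) for the vertex $b$ of $\lk\rho$, the vertex $a$ and its neighbors form a face of $\lk\rho$. So $\lk(\rho+a)$ is a simplex. Being closed, it equals $\{\emptyset\}$, and $\rho$ is a ridge.
\end{proof}

\begin{theorem}\label{S2}
The ring $S/I^2$ satisfies $(S_2)$ if and only if $I=\varphi(I_\Delta)S$ as in Proposition~\ref{reduction}, $\core\Delta$ is closed, and $\Delta$ satisfies $(H)$.
\end{theorem}

\begin{proof}
Necessity follows from Proposition~\ref{reduction} and Lemmas~\ref{core} and~\ref{helly}. Conversely, every link in $\Delta$ is a cone or a link in $\core\Delta$, so (R2) holds by Lemma~\ref{neighbors}. In particular $K[\Delta]$ is $(S_2)$. For a pure complex, (R2) is equivalent to $(S_2)$ for $S/I_\Delta^{(2)}$ by \cite[Corollary 3.3]{RTY}, and variables belonging to $I_\Delta$ are handled by \cite[Lemma 4.1]{TT}. As $I_\Delta^2=I_\Delta^{(2)}$, we are done.
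\end{proof}

In particular, (R1) and (R3) together imply (R2).

\subsection{The fundamental group and the Gorenstein property}
Let $\RP$ be the six-vertex triangulation of the real projective plane. Its vertex links are pentagons. It violates $(H)$: all pairs are edges and one of any two complementary triples is a face, so any two nonfaces meet, but no five vertices form a face.

\begin{proposition}\label{cover}
Let $\Delta$ be a connected closed complex with $d\geq3$, all of whose vertex links satisfy $(H)$. Then $\Delta$ is simply connected or $\Delta\cong\RP$.
\end{proposition}

\begin{proof}
Suppose that $\Delta$ is not simply connected. We work in its universal cover $\widetilde\Delta$. The covering map is an isomorphism on each closed vertex star. So Lemma~\ref{neighbors} applies to the link of every nonempty face of $\widetilde\Delta$, and distinct vertices with the same image are at distance at least three. Let $a$ be any vertex of $\widetilde\Delta$. Then there is a vertex $b$ at distance exactly three from $a$.

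Let $A$ be the set of neighbors of $a$ at distance two from $b$, and let $B$ be the set of neighbors of $b$ at distance two from $a$. For $q\in B$ let $\rho(q)\subset A$ be the set of common neighbors of $a$ and $q$.

Take $p\in\rho(q)$. By Lemma~\ref{neighbors}(2) in $\lk\{p\}$, there is a ridge $\rho$ such that $\rho+a$ and $\rho+q$ are facets. Clearly $\rho\subset\rho(q)$. The vertices of $\lk\{q\}$ which are neither $b$ nor adjacent to $b$ in $\lk\{q\}$ form a face of $\lk\{q\}$, by Lemma~\ref{neighbors}(1). This face contains $\rho(q)$, and $\rho$ is a facet of $\lk\{q\}$, so all three sets coincide. We conclude:
\begin{enumerate}
\item[(i)] $\rho(q)$ is a ridge whose two facets are $\rho(q)+a$ and $\rho(q)+q$. In particular it determines $q$.
\item[(ii)] Every neighbor of $q$ outside $\rho(q)$ is equal or adjacent to $b$.
\end{enumerate}
By (i) with $a$ and $b$ exchanged, each $p\in A$ has exactly $d-1$ common neighbors with $b$. That is, $p$ lies in exactly $d-1$ of the sets $\rho(q)$.

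Now let $q\in B$, $p\in\rho(q)$ and $\tau=\rho(q)-p$. Since $d\geq3$, $\tau$ is nonempty, so $\lk\tau$ is a cycle of length at most five. It contains the path $a,p,q$; let $q'$ be the next vertex. As $q'$ is adjacent to the vertices of $\tau\subset A$, it is not $b$, and (ii) gives $q'\in B$. So $q'$ is neither equal nor adjacent to $a$. The cycle is therefore a pentagon $a,p,q,q',p'$, and $\rho(q')=\tau+p'$. This shows that every facet of $\lk\{a\}$ adjacent to a set $\rho(q)$ is again such a set. Since $\lk\{a\}$ is strongly connected, its facets are exactly the sets $\rho(q)$.

It follows that every edge through $a$ lies in exactly $d-1$ facets, and that every ridge of $\lk\{a\}$ has a pentagon as its link in $\widetilde\Delta$. Recall that $a$ was arbitrary.

If $d\geq4$, choose an edge $e\subset\tau$. Each of the $d-1$ facets containing $e$ is adjacent to $d-2$ other facets containing $e$, so any two of them are adjacent. But $\tau+a+p$ and $\tau+q+q'$ are not adjacent. Hence $d=3$, and all vertex links are pentagons. So $\Delta$ is a closed surface, and its Euler characteristic is $f_0(1-\frac52+\frac53)=f_0/6>0$, where $f_0$ is the number of vertices. As it is not simply connected, it is a projective plane with $f_0=6$.
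\end{proof}

\begin{theorem}\label{main2}
Let $K$ be any field and let $I$ be a monomial ideal which is generically a complete intersection, with $\sqrt I=I_\Delta$.
\begin{enumerate}
\item If $S/I^2$ is Cohen-Macaulay, then $S/I$ is Gorenstein.
\item If $S/I^2$ has FLC, then $S/I$ is Gorenstein on the punctured spectrum. If moreover $\dim\Delta\geq2$, then every connected component of $\Delta$ is simply connected or isomorphic to $\RP$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem~\ref{S2} we may assume that $I=I_\Delta$ and that $\Delta$ is closed and satisfies $(H)$. All links are strongly connected pseudomanifolds by Lemma~\ref{neighbors}. Those of dimension at least two are simply connected by Proposition~\ref{cover}.

We show by induction on the dimension that every link $\Gamma$ is orientable. This is clear if $\dim\Gamma\leq1$. Otherwise choose, by induction, a coherent orientation of the facets containing each vertex $v$ of $\Gamma$. For an edge $\{v,w\}$, the orientations chosen at $v$ and $w$ differ by a sign $\varepsilon_{vw}$ on all facets containing the edge, because its link is strongly connected. Comparing orientations on a facet containing a given triangle shows that $\varepsilon$ is a cocycle. Since $H^1(\Gamma;\mathbb Z/2)=0$, we can change the choices so that all signs are $+1$. This orients $\Gamma$.

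So the top homology of every link is $K$. The lower reduced homology vanishes by \eqref{tak}, because $\Delta_{\mathbf0}(I_\Gamma^2)=\Gamma$. Hence $K[\Delta]$ is Gorenstein by \cite[Chapter II, Theorem 5.1]{St}.

(2) Apply (1) to the proper ideals among the $I_{\{i\}}$ to get the first assertion. By Proposition~\ref{reduction} and Theorem~\ref{S2}, each vertex link satisfies $(H)$ and the conditions of Lemma~\ref{core}. Also $\Delta$ is pure. If $\dim\Delta\geq2$, then each component satisfies the conditions of Lemma~\ref{core} as well, so it is a cone or is closed. Now use Proposition~\ref{cover}.
\end{proof}

The exception in (2) does occur, since the vertex links of $\RP$ are pentagons.

\subsection{Complexes without special triangles}
We first recall from \cite{MT2} the complexes that govern the symbolic square. For $\bb\in\mathbb N^n$, the complex $\Delta_\bb(I_\Delta^{(2)})$ is generated by the facets $F$ with $\sum_{i\notin F}b_i\leq1$. If some $b_i\geq2$, it is a cone or void. Otherwise $\bb$ is the indicator vector of a set $W$, and we denote the complex by $\Delta^W$. It equals $\Delta$ if $|W|\leq1$. Thus, for pure $\Delta$, formula \eqref{tak} gives
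\begin{equation}\label{crit}
\begin{gathered}
\text{$S/I_\Delta^{(2)}$ is Cohen-Macaulay if and only if}\\
\text{$\rH^j(\Gamma^W)=0$ for all links $\Gamma$, all $W$, and all $j<\dim\Gamma$.}
\end{gathered}
\end{equation}

For $|W|\geq2$ let $\cM_W$ be the set of faces $F$ disjoint from $W$ such that $W$ is a minimal nonface of $\lk F$. It is the difference of two nested simplicial complexes. We write $\rH^*(\cM_W)$ for the cohomology of the corresponding relative augmented cochain complex.

\begin{lemma}\label{shift}
For $|W|\geq2$ we have $\rH^j(\Delta^W)\cong\rH^{j-|W|+1}(\cM_W)$.
\end{lemma}

\begin{proof}
Filter the faces $E\in\Delta^W$ by $|E\setminus W|$. For fixed $F=E\setminus W$, the sets $E\cap W$ form the complex generated by those of $W$ and $W-w$, $w\in W$, that lie in $\lk F$. This is the boundary of the simplex $W$ if $F\in\cM_W$, and a cone or void otherwise. So the spectral sequence has a single nonzero row, which is the cochain complex of $\cM_W$ shifted by $|W|-1$.
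\end{proof}

We call a closed complex a \emph{homology sphere} if each of its links has the homology of a sphere of the same dimension.

\begin{lemma}\label{remove}
Let $\Sigma$ be a closed complex in which the links of nonempty faces are homology spheres. Let $P_1,\ldots,P_s$, $s\geq1$, be nonempty subsets of one facet $F_0$, and let $\Sigma'$ consist of the faces containing no $P_j$. Then $H^*(\Sigma,\Sigma')$ is one-dimensional, spanned by the class of $F_0$ in degree $\dim\Sigma$. In particular, if $\Sigma$ is a homology sphere, then $\Sigma'$ is acyclic.
\end{lemma}

\begin{proof}
Denote the relative cochain complex by $C(P_1,\ldots,P_s)$. For $s=1$ it is a shift of the augmented cochain complex of $\lk P_1$, and the claim holds. For $s>1$ it is the sum of $C(P_1,\ldots,P_{s-1})$ and $C(P_s)$, whose intersection is $C(P_1\cup P_s,\ldots,P_{s-1}\cup P_s)$. Induction and the Mayer-Vietoris sequence give the claim. The last assertion follows from the exact sequence of the pair.
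\end{proof}

Following \cite{RTY}, three sets form a \emph{special triangle} if any two of them have a common element outside the third. For edge ideals this is an ordinary triangle, and the next theorem is then due to Hoang and Trung \cite{HT}.

\begin{theorem}\label{main3}
Assume that $\cF_\Delta$ contains no special triangle. Then the following are equivalent.
\begin{enumerate}
\item $S/I_\Delta^2$ is Cohen-Macaulay.
\item $S/I_\Delta^2$ satisfies $(S_2)$.
\item $K[\Delta]$ is Gorenstein.
\item $\core\Delta$ is closed.
\end{enumerate}
Consequently, $S/I_\Delta^2$ has FLC if and only if $\Delta$ is pure and the core of every vertex link is closed. None of these properties depends on $K$.
\end{theorem}

\begin{proof}
The minimal nonfaces of $\lk G$ have the form $M\setminus G$ with $M\in\cF_\Delta$, so the hypothesis passes to links. The last assertions therefore follow from the equivalence. We know that $(1)\Rightarrow(2)\Rightarrow(4)$ and $(3)\Rightarrow(4)$. So we assume that $\Delta$ is closed, and prove (3) and (1).

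Consider a pairwise intersecting family which is minimal with empty intersection. It has at least three members, and any three form a special triangle. Hence $(H)$ holds and $I_\Delta^2=I_\Delta^{(2)}$. We also have:
\begin{enumerate}
\item[$(*)$] Let $B\in\Delta$ and $c\notin B$. Let $M_1,\ldots,M_s\in\cF_\Delta$ contain $c$, with each $B\cup(M_j-c)$ a face. Then $B\cup\bigcup_j(M_j-c)$ is a face.
\end{enumerate}
Indeed, otherwise this set contains some $N\in\cF_\Delta$, and $c\notin N$. A minimal subfamily of the $M_j$ covering $N\setminus B$ has at least two members. Any two of them form a special triangle with $N$.

We show by induction on $d$ that $\Delta$ is a homology sphere, which gives (3). Let $d\geq1$ and let $c$ be a vertex. As $\Delta$ is not a cone, some minimal nonface contains $c$. By $(*)$ with $B=\emptyset$, Lemma~\ref{remove} applies to the sets $M-c$ with $c\in M\in\cF_\Delta$. The resulting subcomplex is the star of $c$, which is acyclic. So $\Delta$ has the homology of a $(d-1)$-sphere.

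By \eqref{crit} and Lemma~\ref{shift}, it remains to show that $\cM_W$ has cohomology only in degree $d-|W|$, for $|W|\geq2$; the same argument applies to links. We may assume $\cM_W\neq\emptyset$. Choose $c\in W$. Then $B=W-c$ is a face, and $\Sigma=\lk B$ is a homology sphere of dimension $d-|W|$. Let $\Sigma_1$ consist of the faces of $\Sigma$ containing no set $M\setminus W$ with $c\in M\in\cF_\Delta$. Define $\Sigma_2\supset\Sigma_1$ in the same way, using only those $M$ that do not contain $W$. Then $\cM_W=\Sigma_2\setminus\Sigma_1$. By $(*)$ and Lemma~\ref{remove}, each $\Sigma_i$ is void, acyclic, or equal to $\Sigma$. So the pair $(\Sigma_2,\Sigma_1)$ has reduced cohomology only in degree $d-|W|$.
\end{proof}

\section{Squares of the ideals of Bier spheres}

Let $\Gamma$ be a complex on a set $V$ with $\emptyset\in\Gamma$ and $V\notin\Gamma$, and let $\Gamma^\vee=\{B\subset V\mid V\setminus B\notin\Gamma\}$. Take symbols $x_v,y_v$ for $v\in V$, and write $x_A=\{x_v\mid v\in A\}$ and $y_B=\{y_v\mid v\in B\}$. By a theorem of Bier (see \cite[Section 5.6]{Ma}),
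\[
\Bier(\Gamma)=\{x_A\cup y_B\mid A\in\Gamma,\ B\in\Gamma^\vee,\ A\cap B=\emptyset\}
\]
is a sphere of dimension $|V|-2$. Its nonfaces are the sets containing some $\{x_v,y_v\}$, some $x_M$ with $M\in\cF_\Gamma$, or some $y_M$ with $M\in\cF_{\Gamma^\vee}$. The link of $x_A\cup y_B$ is the Bier sphere of the \emph{minor}
\[
\Gamma(A,B)=\{C\subset V\setminus(A\cup B)\mid A\cup C\in\Gamma\},
\]
up to additional elements of the ground set that are not vertices. We have $\Gamma(A,B)^\vee=\Gamma^\vee(B,A)$. For $v\in V$ consider the poset
\[
\cP_v(\Gamma)=\{C\in\Gamma\mid C+v\notin\Gamma\}.
\]

\begin{proposition}\label{bier}
Let $\Delta=\Bier(\Gamma)$, so that $d=|V|-1$.
\begin{enumerate}
\item If $\Gamma$ and $\Gamma^\vee$ satisfy $(H)$, then so does $\Delta$.
\item If $W=\{x_v,y_v\}$ consists of two vertices, then $\rH^j(\Delta^W)\cong\rH_{d-2-j}(\cP_v(\Gamma))$. For every other $W$ we have $\rH^j(\Delta^W)=0$ for $j<d-1$.
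\end{enumerate}
\end{proposition}

\begin{proof}
(1) Minors inherit $(H)$, so it suffices to check the condition for $G=\emptyset$. Suppose that the nonfaces in $Z$ meet pairwise. If $Z$ contains a non-vertex, it is a common element. In any case $Z$ cannot contain both a nonface $x_M$ and a nonface $y_{M'}$; say it contains no $y_{M'}$. If $Z$ contains a pair $\{x_v,y_v\}$, it contains only one, and $x_v$ is a common element. Otherwise apply $(H)$ for $\Gamma$.

(2) For $|W|\leq1$ this is clear. Let $|W|\geq2$. By Lemma~\ref{shift} we may assume $\cM_W\neq\emptyset$. Then $W$ consists of vertices and is a minimal nonface of some link, so it has the form $x_C$, $y_C$ or $\{x_v,y_v\}$.

Let $W=x_C$; the case $y_C$ is symmetric. Then $\cM_W$ consists of the sets $x_A\cup y_B$ such that $C$ is a minimal nonface of $\lk_\Gamma A$ and $B$ is an arbitrary subset of $V\setminus(A\cup C)$. Here $B\in\Gamma^\vee$ is automatic, since $A\cup C\notin\Gamma$. Filter by $|A|$. For fixed $A$, the sets $B$ form an acyclic simplex unless $A=V\setminus C$. So $\cM_W$ has cohomology only in degree $|V|-|C|-1$, and $\Delta^W$ only in degree $d-1$.

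Let $W=\{x_v,y_v\}$. Then $\cM_W=\lk\{x_v\}\cap\lk\{y_v\}$ is a subcomplex of the $(d-2)$-sphere $\Sigma=\lk\{y_v\}$. Its complement is homotopy equivalent to the poset
\[
\Sigma\setminus\cM_W=\{x_A\cup y_B\in\Sigma\mid A\in\cP_v(\Gamma)\}.
\]
The map $x_A\cup y_B\mapsto x_A$ is a decreasing retraction of this poset onto a copy of $\cP_v(\Gamma)$. By Lemma~\ref{shift} and Alexander duality,
\[
\rH^j(\Delta^W)\cong\rH^{j-1}(\cM_W)\cong\rH_{d-2-j}(\cP_v(\Gamma)).\qedhere
\]
\end{proof}

Two observations make the proposition easy to apply. First, the nonfaces of $\Gamma^\vee$ are the sets meeting every member of $\cF_\Gamma$. So $(H)$ for $\Gamma^\vee$ is equivalent to the following.
\begin{enumerate}
\item[$(H^\vee)$] Let $G,Z\subset V$ be disjoint, and suppose that $|M\cap Z|\geq2$ for all $M\in\cF_\Gamma$ disjoint from $G$. Then $Z$ has a two-coloring in which none of these sets $M\cap Z$ is monochromatic.
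\end{enumerate}

Second, adding $A$ identifies $\cP_c(\Gamma(A,B))$ with the poset of faces of $\Gamma$ inside $V\setminus(B+c)$ that contain a \emph{generator}. By a generator we mean a face of the form $A\cup(M-c)$, where $c\in M\in\cF_\Gamma$ and $M\cap B=\emptyset$. If there is a generator and the union of all generators is a face, then the poset is contractible. Indeed, sending a face to the union of the generators it contains is a decreasing retraction onto a poset with a largest element.

\begin{theorem}\label{main4}
For every even $d\geq4$ there is a simplicial $(d-1)$-sphere $\Delta$ with $2d+2$ vertices such that, over every field $K$, we have $I_\Delta^2=I_\Delta^{(2)}$ and
\[
H^i_\mm(S/I_\Delta^2)=0\quad(i<d-1),\qquad H^{d-1}_\mm(S/I_\Delta^2)\cong K.
\]
Thus $\Delta$ satisfies {\rm(R1)}, {\rm(R2)} and {\rm(R3)}, and $S/I_\Delta^2=S/I_\Delta^{(2)}$ has FLC and satisfies $(S_{d-1})$, but is not Cohen-Macaulay.
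\end{theorem}

\begin{proof}
Write $d=2k$. Let $U=\{u_1,\ldots,u_k\}$, $U'=\{u_1',\ldots,u_k'\}$ and $V=\{v\}\cup U\cup U'$. Define $\Gamma$ by
\[
\cF_\Gamma=\bigl\{\{u_1,u_1'\},\ldots,\{u_k,u_k'\},\ U+v,\ U'+v\bigr\},
\]
and put $\Delta=\Bier(\Gamma)$. All $x_c$ and $y_c$, $c\in V$, are vertices.

We check $(H)$ for $\Gamma$. If $G\cup Z$ contains two of the pairs $\{u_i,u_i'\}$, they give disjoint nonfaces of $\lk G$. Otherwise $G\cup Z$ contains at most one pair and at most one of $U+v$, $U'+v$, and the condition is trivial.

We check $(H^\vee)$. If $G=\emptyset$, then $Z\supset U\cup U'$; color $u_1,u_2',\ldots,u_k'$ red and the rest blue. If $G\neq\emptyset$, at most one of $U+v$, $U'+v$ is disjoint from $G$. Use both colors on its intersection with $Z$. This coloring extends as required, since the pairs are disjoint and each meets that set in one element. By Proposition~\ref{bier}(1) and Lemma~\ref{helly}, $I_\Delta^2=I_\Delta^{(2)}$.

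Now we determine the posets $\cP_c(\Gamma(A,B))$. Every $c$ lies in exactly two minimal nonfaces, so there are at most two generators. If there is at most one, the poset is empty or contractible. Suppose that there are two.

If $c\neq v$, we may assume $c=u_1$. Then $A+u_1'$ and $A\cup\{v,u_2,\ldots,u_k\}$ are faces, so $A$ contains none of $u_1,u_2',\ldots,u_k'$. The union of the generators is $\{v,u_1',u_2,\ldots,u_k\}$, which is a face since $k\geq2$. So the poset is contractible.

If $c=v$, then $A\cup U$ and $A\cup U'$ are faces, which forces $A=\emptyset$. Also $B$ is disjoint from $U+v$ and $U'+v$, so $B=\emptyset$. Finally $\cP_v(\Gamma)=\{U,U'\}$ consists of two incomparable elements.

We apply Proposition~\ref{bier}(2) to all links. An empty poset contributes only to the top local cohomology, and a set $W$ with $|W|\geq2$ containing a non-vertex contributes nothing, by Lemma~\ref{shift}. So by \eqref{tak} the only nonzero graded piece of $H^i_\mm(S/I_\Delta^2)$, $i<d$, has $G=\emptyset$ and $W=\{x_v,y_v\}$. It is isomorphic to $\rH_{d-1-i}(\cP_v(\Gamma))$, which is $K$ for $i=d-1$ and zero otherwise.

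Hence $S/I_\Delta^2$ has depth $d-1$ and is Cohen-Macaulay on the punctured spectrum, so it satisfies $(S_{d-1})$. Condition (R1) holds because $\Delta$ is a sphere, and (R2) holds by Lemma~\ref{neighbors}.
\end{proof}

We close with two examples.

\begin{example}
For $d=4$, the minimal nonfaces of $\Gamma$ are the paths between the terminals of the Wheatstone bridge network. In $S=K[x_0,\ldots,x_4,y_0,\ldots,y_4]$ we get
\begin{align*}
I_\Delta={}&(x_0y_0,\ldots,x_4y_4)+(x_1x_3,\ x_2x_4,\ x_0x_1x_2,\ x_0x_3x_4)\\
&+(y_1y_4,\ y_2y_3,\ y_0y_1y_2,\ y_0y_3y_4).
\end{align*}
The links of $x_0$ and $y_0$ meet in an annulus with eight triangles. The ring $S/I_\Delta^2$ has dimension four and depth three.
\end{example}

\begin{example}
Let $\cF_\Gamma$ be the edge set of any bipartite graph with at least one edge, and let $\Delta=\Bier(\Gamma)$. Then $S/I_\Delta^2$ is Cohen-Macaulay over every field. Indeed, $(H)$ holds because the graph has no triangle, and $(H^\vee)$ holds because it is two-colorable. The generators for $\cP_c(\Gamma(A,B))$ are independent sets $A+u$ with $u$ adjacent to $c$, and their union is again independent. So all these posets are empty or contractible, and Proposition~\ref{bier} and \eqref{crit} apply.

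This gives at least $(2^{\lfloor m^2/4\rfloor}-1)/(2m)!$ nonisomorphic spheres with at most $2m$ vertices whose ideals have Cohen-Macaulay squares. By contrast, only complete intersections have Cohen-Macaulay cubes.
\end{example}

\begin{remark}\label{open}
Two questions remain open here. We do not know whether FLC, or Cohen-Macaulayness, of $S/I_\Delta^2$ can depend on $K$. By Theorem~\ref{main3}, an example would need a special triangle. We also do not know whether every closed complex satisfying $(H)$ is a homology sphere. Proposition~\ref{cover} shows that it is simply connected in dimension at least two, and Theorem~\ref{main3} gives a positive answer in the absence of special triangles.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACL} A.\ Abdi, G.\ Cornu\'ejols and D.\ Lee, Intersecting restrictions in clutters, Combinatorica 40 (2020), 605--623.

\bibitem{BH} W.\ Bruns and J.\ Herzog, \emph{Cohen-Macaulay Rings}, revised edition, Cambridge University Press, 1998.

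\bibitem{GT} S.\ Goto and Y.\ Takayama, Stanley-Reisner ideals whose powers have finite length cohomologies, Proc. Amer. Math. Soc. 135 (2007), 2355--2364.

\bibitem{HM} T.\ H.\ H\`a and N.\ C.\ Minh, Cohen-Macaulay higher conormal and K\"ahler differential modules of squarefree monomial ideals, arXiv:2609.18071.

\bibitem{HT} D.\ T.\ Hoang and T.\ N.\ Trung, A characterization of triangle-free Gorenstein graphs and Cohen-Macaulayness of second powers of edge ideals, J. Algebraic Combin. 43 (2016), 325--338.

\bibitem{MX} P.\ Mantero and Y.\ Xie, On the Cohen-Macaulayness of the conormal module of an ideal, J. Algebra 372 (2012), 35--55.

\bibitem{Ma} J.\ Matou\v sek, \emph{Using the Borsuk-Ulam Theorem}, Springer, 2003.

\bibitem{MT1} N.\ C.\ Minh and N.\ V.\ Trung, Cohen-Macaulayness of powers of two-dimensional squarefree monomial ideals, J. Algebra 322 (2009), 4219--4227.

\bibitem{MT2} N.\ C.\ Minh and N.\ V.\ Trung, Cohen-Macaulayness of monomial ideals and symbolic powers of Stanley-Reisner ideals, Adv. Math. 226 (2011), 1285--1306.

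\bibitem{RTY} G.\ Rinaldo, N.\ Terai and K.\ Yoshida, On the second powers of Stanley-Reisner ideals, J. Commut. Algebra 3 (2011), 405--430; numbering as in arXiv:1203.1969.

\bibitem{St} R.\ P.\ Stanley, \emph{Combinatorics and Commutative Algebra}, second edition, Birkh\"auser, 1996.

\bibitem{T} Y.\ Takayama, Combinatorial characterizations of generalized Cohen-Macaulay monomial ideals, Bull. Math. Soc. Sci. Math. Roumanie (N.S.) 48(96) (2005), 327--344.

\bibitem{TT} N.\ Terai and N.\ V.\ Trung, Cohen-Macaulayness of large powers of Stanley-Reisner ideals, Adv. Math. 229 (2012), 711--730; numbering as in arXiv:1009.0833.

\bibitem{TY} N.\ Terai and K.\ Yoshida, Locally complete intersection Stanley-Reisner ideals, Illinois J. Math. 53 (2009), 413--429.

\bibitem{TrTu} N.\ V.\ Trung and T.\ M.\ Tuan, Equality of ordinary and symbolic powers of Stanley-Reisner ideals, J. Algebra 328 (2011), 77--93.

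\end{thebibliography}

\end{document}
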